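\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{MainProp}[Main]{Proposition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\htil}{\widetilde{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Families of H\'enon maps over an arbitrary base]{Canonical heights for families of H\'enon maps over an arbitrary base}
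\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bH$ be a family of regular polynomial automorphisms of the plane over a smooth projective variety of any dimension, and let $\bP$ be any family of initial points. We show that the canonical height of $P_t$ is a Weil height minus a correction term. Up to a factor arbitrarily close to $1$, this term is a multiple of the height of a closed subscheme of codimension at least two. The canonical height comes from a semipositive adelically metrized line bundle exactly when the subscheme is empty. This is always so for one-parameter families, which extends a theorem of Hsia and Kawaguchi over the affine line. Examples show that the factor cannot be removed, and that the one-parameter statement fails for automorphisms of $\Aff^3$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how the canonical height varies in an algebraic family of H\'enon maps. A polynomial automorphism $H$ of $\Aff^2$ of degree $d\ge2$ is called \emph{regular} if $H$ and $H^{-1}$ have different indeterminacy points in $\PP^2$. The H\'enon maps
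\[
(x,y)\mapsto(\delta y+f(x),x),\qquad \delta\neq0,\quad \deg f\ge2,
\]
and their compositions are regular. By Friedland--Milnor \cite{FM}, every complex plane automorphism of dynamical degree greater than $1$ is conjugate to such a composition. Over a valued field, $H$ has the Green functions
\[
G^\pm(P)=\lim_{n\to\infty}d^{-n}\log^+\|H^{\pm n}(P)\|,\qquad G=\max\{G^+,G^-\}.
\]

Let $K$ be a number field, or the function field of a positive-dimensional projective variety, regular in codimension one, over a field of any characteristic. Summing $G^\pm$ and $G$ over the places $v\in M_K$ gives Kawaguchi's canonical heights $\widehat h^\pm_H$ and $\htil_H$ (see \cite{Ka}).

Let $X$ be a smooth projective geometrically integral variety over $K$ of dimension $m\ge1$. We fix a regular automorphism $\bH$ of $\Aff^2$ over $K(X)$ and a point $\bP\in\Aff^2(K(X))$. Let $U\subseteq X$ be a dense open set over which $\bH^{\pm1}$ and $\bP$ are defined and each specialization $H_t$ is regular of degree $d$. We write $G^\pm_{\bP,v}(t)$ and $G_{\bP,v}(t)$ for the $v$-adic Green functions of $H_t$ at $P_t$. Each prime divisor $\Gamma$ of $X$ gives an absolute value $e^{-\ord_\Gamma}$ on $K(X)$, and hence numbers $G^\pm_\Gamma(\bP)$ and $G_\Gamma(\bP)$. We put
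\[
D:=\sum_\Gamma G_\Gamma(\bP)\,\Gamma .
\]
When $X$ is a curve, $\deg D$ is the function field canonical height $\htil_\bH(\bP)$.

Hsia--Kawaguchi \cite[Theorem~A]{HK} proved that $t\mapsto\htil_{H_t}(P_t)$ is the height of a semipositive adelically metrized line bundle in the following case: $X=\PP^1$, $\bH$ is a single H\'enon map with $\delta\in K^\times$ and $f\in K[t][x]$ monic, $\bP\in\Aff^2(K[t])$, and $\htil_\bH(\bP)\ne0$. Our main theorem has none of these restrictions. It involves Silverman's height $h_Y$ of a closed subscheme $Y$ \cite{Si}, which generalizes the logarithm of a greatest common divisor.

\begin{Main}[see \S\ref{subsec:proofA1} and \S\ref{subsec:proofA2}]\label{thm:A}
The divisor $D$ has rational coefficients, and there is a closed subset $Z\subseteq\Supp D$, of codimension at least two in $X$, with the following properties.
\begin{enumerate}
\item For every $\ve>0$ there are a closed subscheme $Y$ with support $Z$ and an integer $N\ge1$ such that, for all $t\in U(\Kbar)$,
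\[
\frac{1-\ve}{N}\,h_Y(t)-O(1)\le h_D(t)-\htil_{H_t}(P_t)\le\frac{1+\ve}{N}\,h_Y(t)+O(1).
\]
\item If $C\subseteq X_{\Kbar}$ is an integral curve meeting $U$, then $\htil_{\bH|_C}(\bP|_C)\le D\cdot C$, with equality if and only if $C\cap Z=\emptyset$.
\item For every $v$, the function $G_{\bP,v}$ defines a continuous metric on $\OO_X(D)$ over $(X\setminus Z)^\an_v$.
\item The following are equivalent.
\begin{enumerate}
\item[(i)] $Z=\emptyset$.
\item[(ii)] The functions $G_{\bP,v}$ make $\OO_X(D)$ a semipositive adelically metrized $\QQ$-line bundle $\overline{\mathcal L}_\bP$ on $X$, and $\htil_{H_t}(P_t)=h_{\overline{\mathcal L}_\bP}(t)$ for all $t\in U(\Kbar)$.
\item[(iii)] For some $\RR$-divisor $L$ on $X$, we have $\htil_{H_t}(P_t)=h_L(t)+O(1)$ on a dense open subset.
\end{enumerate}
\end{enumerate}
The same holds for $\widehat h^+$ and for $\widehat h^-$, with $G^+$ or $G^-$ in place of $G$.
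\end{Main}

A curve has no nonempty subset of codimension two. So the theorem of \cite{HK} holds for all one-parameter families.

\begin{MainCor}\label{cor:B}
Let $X$ be a curve. For every $\bH$ and $\bP$, the function $t\mapsto\htil_{H_t}(P_t)$ is the restriction to $U(\Kbar)$ of the height of a semipositive adelically metrized $\QQ$-line bundle of degree $\htil_\bH(\bP)\in\QQ$ on $X$. The same holds for $\widehat h^+$, $\widehat h^-$ and $\widehat h^++\widehat h^-$.
\end{MainCor}

The model for these statements is Tate's theorem \cite{Ta} that the N\'eron--Tate height along a section of an elliptic surface is a Weil height up to $O(1)$, together with its adelic refinement by DeMarco--Mavraki \cite{DM}. For a single H\'enon map over a curve over a number field, the estimate up to $O(1)$, with a $\QQ$-divisor, is due to Ingram \cite[Theorem~1.1]{In}. Favre--Gauthier \cite{FG} proved the analogue of Corollary~\ref{cor:B} for one-variable polynomials over number fields. For $X=\PP^2$, $\bH$ constant and $\bP$ the identity, statement (ii) is a theorem of Lee \cite{Lee}.

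General one-parameter families of regular plane automorphisms have been studied by Y.~Zhang \cite{ZhY} and Abboud--Zhang \cite{AZ}, using the adelic line bundles of Yuan--Zhang \cite{YZ} on quasi-projective varieties. That theory approximates a height by Weil heights with an error of $\ve$ times the height of the whole boundary $X\setminus U$. Theorem~\ref{thm:A} confines the error to $Z$. We do not know of an earlier result of this kind over a base of higher dimension.

\subsection{Degeneration over a punctured disc}
In \cite{HK} there is a single puncture, and $\bP$ escapes there. The new difficulty is a puncture at which $\bH$ degenerates while the iterates of $\bP$ have poles of bounded order. We treat it without any arithmetic hypothesis.

\begin{Main}[see \S\ref{subsec:proofC}]\label{thm:C}
Let $\Omega$ be an algebraically closed field, complete for a nontrivial absolute value. Let $\bH$ be a regular automorphism of $\Aff^2$ and $\bP$ a point, both defined over the field of convergent Laurent series in $z$ over $\Omega$. Let $g(z)$ be the value at $P_z$ of the function $G^+$ of $H_z$, and let $\alpha$ be the $z$-adic value of $G^+(\bP)$. Then $\alpha\in\QQ$, and one of the following holds.
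\begin{enumerate}
\item We have $g(z)>0$ for small $z\ne0$, and $g(z)+\alpha\log|z|$ extends to a harmonic function near $0$ (a constant, if $\Omega$ is nonarchimedean).
\item We have $\alpha=0$, and $g(z)=O\bigl((\log|z|^{-1})^{-\beta}\bigr)$ for some $\beta>0$.
\end{enumerate}
\end{Main}

For one-variable polynomials, continuity at the puncture is the main theorem of \cite{FG}, which builds on Ghioca--Ye \cite{GY}. It fails for rational maps, by DeMarco--Okuyama \cite{DO}. The proof in \cite{FG} classifies the bounded orbits over $\Omega((z))$. Our proof needs no classification. It rests on the fact that, where $g$ is positive, $g$ is governed by a single analytic function, whose winding number is an integer.

\subsection{Sharpness}
The next result limits how far the statements above can be improved.

\begin{MainProp}[see Section~\ref{sec:examples}]\label{prop:D}
\leavevmode
\begin{enumerate}
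\item Let $\bH=(x^2+t_1x-y,\,x)$ and $\bP=(t_2,t_2)$ over $\QQ[t_1,t_2]$. There is no projective model of $\Aff^2$ on which $\htil_{H_t}(P_t)$ agrees, up to $O(1)$ on a dense open set, with the height of an $\RR$-Cartier divisor. In particular, one cannot take $\ve=0$ in Theorem~\ref{thm:A}.
\item Over $\QQ[t]$, let $\bP=(t,1,0)$ and
\[
\bH(x,y,z)=\bigl((x+y)^2+y+t(xy+z),\ xy+z,\ x+y\bigr).
\]
Every $H_t$ is a regular automorphism of $\Aff^3$, but $\htil_{H_t}(P_t)$ is not the restriction of the height of an adelically metrized $\QQ$-line bundle on $\PP^1_\QQ$.
\item Let $\bH=(zx^3+x^2+y,\,x)$ and $\bP=(2,0)$ over $\mathbb C$. Then $g(z)\asymp(\log z^{-1})^{1-\log_23}$ as $z\to0^+$. So Theorem~\ref{thm:C}~(2) cannot be replaced by a H\"older estimate.
\end{enumerate}
\end{MainProp}

The exponent $\beta$ that we obtain depends on the family, and we do not determine its best value.

\medskip
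The paper is organized as follows. Section~\ref{sec:prelim} contains notation and two basic estimates. Section~\ref{sec:disc} gives a criterion for harmonicity on a disc and deduces Theorem~\ref{thm:C}. In Section~\ref{sec:height} we apply the criterion to small discs in $X$, uniformly in the center and the place, and obtain the height inequality. Section~\ref{sec:metric} treats continuity and semipositivity. Section~\ref{sec:examples} proves Proposition~\ref{prop:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
\begin{itemize}
\item $\|\cdot\|$ is the maximum norm of a tuple. We put $\chi=1$ for an archimedean absolute value, normalized as the usual one, and $\chi=0$ otherwise.
\item $\KK_v$ is the completed algebraic closure of $K_v$, and $X_v^\an$ is the complex or Berkovich analytic space over $\KK_v$. We write $\Omega_v$ for a complete algebraically closed extension of $\KK_v$ with $|\Omega_v^\times|=\RR_{>0}$. No constant below depends on this choice, so our estimates also hold at Berkovich points.
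\item An \emph{$M_K$-constant} is a family of numbers $c_v\ge0$, almost all zero. The symbol $c_v$ denotes an $M_K$-constant that may increase from line to line.
\item For $V$ affine, a family $B_v\subseteq V(\Omega_v)$ is \emph{bounded} if each $\phi\in\OO(V)$ satisfies $\log|\phi|\le c_v$ on $B_v$ for some $M_K$-constant. If finitely many affine open sets cover $X$, then suitable bounded families in them cover every $X(\Omega_v)$ \cite[\S2.6]{BG}.
\item $\lambda_{Y,v}$ is a local height of a closed subscheme or $\QQ$-divisor $Y$ \cite{Si}. If a tuple $\phi$ generates the ideal of $Y$ on $V$, then $\lambda_{Y,v}=-\log\|\phi\|$ on a bounded family, up to an $M_K$-constant.
\end{itemize}
The heights $h_Y(t)$ and $\htil_{H_t}(P_t)$ are obtained from $\lambda_{Y,v}$ and $G_{\bP,v}$ by averaging over the conjugates of $t$ and summing over $v$, with the weights of the product formula.

\subsection{Regular automorphisms of the plane}
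A regular automorphism $H$ and its inverse have the same degree. Each contracts the line at infinity to the unique indeterminacy point of the other. After a linear change of coordinates, which does not affect $G^\pm$, we therefore have
\begin{equation}\label{eq:normal}
H=(ax^d,0)+\text{lower terms},\qquad H^{-1}=(0,a'y^d)+\text{lower terms},
\end{equation}
with $aa'\neq0$. For the family $\bH$ this can be done Zariski locally on $U$.

Given a point $P$, let $\Phi$ be the tuple consisting of $a^{-1}$, $a'^{-1}$, the coefficients of $H^{\pm1}$ and the coordinates of $P$. For $n\ge0$ we put
\[
(x_n,y_n):=H^n(P),\qquad w_n:=ax_n^{d-1},\qquad e_n:=(d-1)d^n .
\]
The following lemma records the usual filtration argument \cite{HO,Ka,In} with its dependence on $\Phi$. Estimates like (1) for degenerating families appear in \cite{DeM,Ir}.

\begin{Lemma}\label{lem:basic}
There is an integer $C_d\geq 1$, depending only on $d$, such that the following hold over any valued field, with $\Lambda:=C_d(\log^+\|\Phi\|+\chi)$.
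\begin{enumerate}
\item $\bigl|d^nG^+(P)-\log^+\|H^n(P)\|\bigr|\le\Lambda$ for all $n\geq0$.
\item Suppose $\max\{e_nG^+(P),\log|w_n|\}>\Lambda$. Then for $j\ge n$ we have $w_{j+1}=w_j^d(1+\eta_j)\neq0$ with $|\eta_j|<2^{-\chi}$, and
\[
e_nG^+(P)=\log|w_n|+\sum_{j\ge n}d^{n-j-1}\log|1+\eta_j| .
\]
In particular, $\bigl|e_nG^+(P)-\log|w_n|\bigr|\le\chi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\ell=\log^+\|\cdot\|$ and $c=C_0(\log^+\|\Phi\|+\chi)$, where the integer $C_0$ is large in terms of $d$. We have $\ell\circ H^{\pm1}\le d\ell+c$. Hence $d^{-n}(\ell\circ H^{\pm n}+c)$ decreases to $G^\pm$, and $G^\pm\le\ell+c$.

Let $\mathcal V^+=\{|x|\ge|y|,\ \log|x|>c\}$. On this set the ratio of each lower term of $H$ to $ax^d$ has absolute value at most $\|\Phi\|^2/|x|$. It follows that $H(\mathcal V^+)\subseteq\mathcal V^+$, and that $w=ax^{d-1}$ satisfies $w\circ H=w^d(1+\eta)$ with $|\eta|<2^{-\chi}$. Iterating, we get the conclusion of (2) whenever $H^n(P)\in\mathcal V^+$. We also get $G^+\ge\ell-c$ on $\mathcal V^+$.

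Symmetrically, $G^-\ge\ell-c$ on $\{|y|\ge|x|,\ \log|y|>c\}$. So $\ell\le G^-+c$ outside $\mathcal V^+$. The point $Q=H^n(P)$ has $G^-(Q)=d^{-n}G^-(P)\le2c$. Thus either $Q\in\mathcal V^+$ or $\ell(Q)\le3c$. In both cases $|G^+(Q)-\ell(Q)|\le3c$. In the second case, $e_nG^+(P)=(d-1)G^+(Q)$ and $\log|w_n|$ are at most $4dc$. So $C_d=4dC_0$ works.
\end{proof}

By (1), $G^\pm_{\bP,v}$ is continuous on $U_v^\an$, and it is plurisubharmonic if $v$ is archimedean. By (2), $G^\pm$ takes rational values over a field with value group $e^{\mathbb Z}$. Hence $D$ is a $\QQ$-divisor. Its support is disjoint from $U$.

\subsection{Semipositive adelic metrics}\label{subsec:adelic}
We use the notions of S.~Zhang \cite{Zh}, formulated place by place. An \emph{adelic metric} on a $\QQ$-line bundle is a family of continuous Galois invariant metrics over the spaces $X_v^\an$, induced by a single model for almost all $v$. It is \emph{semipositive} if each metric is a uniform limit of smooth metrics of semipositive curvature ($v$ archimedean), or of metrics induced by nef models ($v$ nonarchimedean).

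For nonarchimedean $v$, we call a function \emph{pluriharmonic} if it is locally a rational multiple of $\log|\phi|$, with $\phi$ an invertible analytic function. We use the following result of Gubler--Martin \cite[\S\S2--3]{GM}. \emph{If the local potentials $-\log\|\text{frame}\|$ of a metric on $X_v^\an$ are maxima of finitely many pluriharmonic functions, then the metric is induced by a nef model.} In their terms, piecewise $\QQ$-linear metrics are model metrics, semipositivity of such metrics is a local condition, and it is preserved by taking minima of metrics.

\section{Green functions on a disc over a valued field}\label{sec:disc}

Let $\Omega$ be as in Theorem~\ref{thm:C}. After extending it, we assume $|\Omega^\times|=\RR_{>0}$.

\subsection{Setting}\label{subsec:setting}
Let $\Delta\subseteq\Omega$ be an open disc about $0$, and let $\Sigma\subset\Delta$ be the zero set of a nonzero analytic function $q$. We consider a family $(H_z,P_z)$ of the form \eqref{eq:normal}, with $\Phi$ meromorphic on $\Delta$ and analytic outside $\Sigma$. Let $b\ge1$ be an integer, and let $s$ be an analytic function whose zeros lie in $\Sigma$. We assume that
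\begin{equation}\label{eq:Fn}
F_n:=q\,s^{d^n}\,(1,x_n^b,y_n^b)
\end{equation}
is analytic on $\Delta$ for all $n\geq 0$. Write $g(z)=G^+(P_z)$ and
\[
u:=bg+\log|s|,\qquad \Theta:=b\Lambda+\bigl|\log|q|\bigr| .
\]
Lemma~\ref{lem:basic}~(1) gives
\begin{equation}\label{eq:approx}
\bigl|d^nu-\log\|F_n\|\bigr|\le\Theta\quad\text{on }\Delta\setminus\Sigma .
\end{equation}
We put
\[
\psi(\sigma):=\limsup_{n\to\infty}d^{-n}\log\sup_{|z|\le e^{-\sigma}}\|F_n(z)\|,\qquad
\Ann_\sigma:=\{e^{-3\sigma}\le|z|\le e^{-\sigma}\}.
\]
The function $\psi$ is nonincreasing, and it is convex by the three circles theorem. We have $u\le\psi(\sigma)$ for $|z|\le e^{-\sigma}$. If the circle $|z|=e^{-\sigma}$ misses $\Sigma$, then \eqref{eq:approx} and the maximum principle show that $\psi(\sigma)$ is the supremum of $u$ on that circle. For $\Omega=\mathbb C$, the function $u$ is locally bounded above, so it extends subharmonically to $\Delta$.

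\subsection{A criterion for harmonicity}

\begin{Lemma}\label{lem:key}
Let $A\ge1$ and $\theta:=1/(2d(A+1))$. Let $\sigma>10b\chi$ be such that $\Ann_\sigma\subseteq\Delta\setminus\Sigma$ and $\Theta\le A\sigma$ on $\Ann_\sigma$. Suppose that, for some $0<\rho\le\sigma$,
\[
\log|s|\le\psi(3\sigma)-\rho\ \text{ on }\Ann_\sigma,\qquad \psi(\sigma)-\psi(3\sigma)\le\theta\rho .
\]
Then, on the disc $|z|\le e^{-2\sigma}$, the function $u$ extends harmonically (it is constant if $\chi=0$), and $u\ge\psi(3\sigma)-\rho/2$.
\end{Lemma}

\begin{proof}
Let $n\ge0$ be minimal with $e_n\rho\ge(A+1)\sigma$. Then $e_n\rho\le d(A+1)\sigma$, so
\begin{equation}\label{eq:flat}
e_n(\psi(\sigma)-\psi(3\sigma))\le\sigma/2 .
\end{equation}
Put $W=w_n^bs^{e_n}$ and $\omega=e_n\psi(3\sigma)-\sigma$. On $\Ann_\sigma$ we have
\[
\omega-e_n\log|s|\ge e_n\rho-\sigma\ge A\sigma\ge b\Lambda .
\]
So Lemma~\ref{lem:basic}~(2) applies at each point of $\Ann_\sigma$ where $\max\{e_nu,\log|W|\}>\omega$, and it gives $\bigl|e_nu-\log|W|\bigr|\le b\chi$ there. Since $e_n\psi>\omega$ on $[\sigma,3\sigma]$, we obtain
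\[
\Bigl|\log\sup_{|z|=e^{-\tau}}|W|-e_n\psi(\tau)\Bigr|\le b\chi\qquad(\sigma\le\tau\le3\sigma).
\]
Let $S$ be the supremum of $|W|$ on the middle circle $|z|=e^{-2\sigma}$, and expand $W=\sum_{j\in\mathbb Z}W_jz^j$ on $\Ann_\sigma$. By \eqref{eq:flat} and Cauchy's inequalities on the two boundary circles,
\begin{equation}\label{eq:laurent}
|W_jz^j|\le S\,e^{2b\chi+\sigma/2-|j|\sigma}\qquad(|z|=e^{-2\sigma}).
\end{equation}

\textbf{Case 1.} Suppose $\Omega=\mathbb C$. As $\sigma>10b$, \eqref{eq:laurent} gives $|W-W_0|\le S/4$ on the middle circle. Hence $|W_0|\ge3S/4$ and $|W|\ge S/2$ there, and $W$ has a holomorphic logarithm near that circle. On the circle we have $\log|W|\ge e_n\psi(2\sigma)-b-1>\omega+b$. So, near it, $e_nu>\omega$ and
\[
e_nu=\operatorname{Re}\Bigl(\log W+b\sum_{j\ge n}d^{n-j-1}\log(1+\eta_j)\Bigr).
\]
The function in parentheses is holomorphic and single-valued. Thus the flux of $u$ through the circle is zero, and the subharmonic function $u$ has no Riesz mass inside. It is therefore harmonic, and $e_nu\ge\omega$ on the disc by the minimum principle.

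\textbf{Case 2.} Suppose $\Omega$ is nonarchimedean. By \eqref{eq:laurent}, $|W|=|W_0|=S$ for $e^{-5\sigma/2}<|z|<e^{-3\sigma/2}$. So $\psi$ is constant on $(3\sigma/2,2\sigma]$. Let $z_0\notin\Sigma$ with $|z_0|\le e^{-2\sigma}$, and define $\psi_0$ like $\psi$, using discs centered at $z_0$. It is convex and nonincreasing, and it agrees with $\psi$ up to $2\sigma$. It is therefore constant on $(3\sigma/2,\infty)$. Its limit at infinity is $u(z_0)$ by \eqref{eq:approx}. Hence $u(z_0)=\psi(2\sigma)$, and again $e_nu\ge\omega$.

In both cases $u\ge\psi(3\sigma)-\sigma/e_n\ge\psi(3\sigma)-\rho/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{subsec:proofC}
We may assume \eqref{eq:normal}. We have already seen that $\alpha\in\QQ$. Let $\Lambda_0$ be the $z$-adic value of $\Lambda$, so that $\Lambda(z)=\Lambda_0\log|z|^{-1}+O(1)$ near $0$.

Suppose $\alpha>0$, and choose $n$ with $e_n\alpha>\Lambda_0$. By Lemma~\ref{lem:basic}~(2) for the $z$-adic absolute value, $w_n$ has a pole of order $e_n\alpha$. So $\log|w_n(z)|>\Lambda(z)$ for small $z\ne0$. The same lemma now shows that $g+\alpha\log|z|$ is harmonic and bounded on a punctured disc, and constant if $\chi=0$. This is case (1).

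Suppose $\alpha=0$. By Lemma~\ref{lem:basic}~(1), the poles of $x_n$ and $y_n$ have order at most $\Lambda_0$. So \S\ref{subsec:setting} applies with $b=1$, $s=1$ and $q$ a power of $z$. We have $\psi\ge0$, and there is $A\geq1$ with $\Theta\le A\sigma$ on $\Ann_\sigma$ for all large $\sigma$. If $0<\psi(\sigma)\le(1+\theta)\psi(3\sigma)$ for some large $\sigma$, then Lemma~\ref{lem:key} with $\rho=\psi(3\sigma)$ gives case (1). Otherwise $\psi(3\sigma)\le\psi(\sigma)/(1+\theta)$ for all large $\sigma$. This gives case (2), with $\beta=\log_3(1+\theta)$. \qed

\section{Height inequality on a parameter space of any dimension}\label{sec:height}

\subsection{Statement of the result}
By continuity of $G^\pm_{\bP,v}$, it is enough to prove the local assertions below on a smaller open set. So we assume that $U$ is affine, that \eqref{eq:normal} holds, and that $\Phi$ is regular on $U$. Then $E:=X\setminus U$ is a reduced divisor.

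Fix $b\geq1$ such that $bD$ is integral. Fix an integer $M\ge1$ that is at least $bC_d$ times every pole order of $\Phi$. Let $s$ and $q$ denote local equations of $bD$ and $ME$. Lemma~\ref{lem:basic}~(1), applied to each $\ord_\Gamma$, shows that the tuple $F_n$ of \eqref{eq:Fn} has no poles. Its entries generate an ideal sheaf on $X$.

For $l\ge1$, apply to this ideal all differential operators of order at most $l$. Let $Y^+=Y^+_{n,l}$ be the closed subscheme defined by the resulting ideal. In \'etale coordinates it is cut out by the Taylor coefficients of $F_n$ of order at most $l$.

\begin{Theorem}\label{thm:local}
Let $0<\ve<1$. Suppose that $l$ is large, and that $n$ is large in terms of $l$. Put $N=bd^n$. Then, on $U(\Omega_v)$ and for all $v\in M_K$,
\[
\frac{1-\ve}{N}\,\lambda_{Y^+,v}-c_v\le\lambda_{D,v}-G^+_{\bP,v}\le\frac{1+\ve}{N}\,\lambda_{Y^+,v}+c_v .
\]
\end{Theorem}

\subsection{Coordinate discs}\label{subsec:discs}
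For the proof we may replace $K$ by a finite extension. Let $V\subseteq X$ be an affine open set on which $s$ and $q$ are defined, with an \'etale map $\pi\colon V\to\Aff^m$. For $t\in V$, let $\gamma_t(z)$ be the branch of $\pi^{-1}(\pi(t)+z)$ with $\gamma_t(0)=t$. Every $\phi\in\OO(V)$ has a Taylor expansion
\[
\phi(\gamma_t(z))=\sum_\mu(\partial_\mu\phi)(t)\,z^\mu,\qquad\partial_\mu\phi\in\OO(V).
\]
We cover $X$ by finitely many such $V$ with the following property: for some $k\geq0$, the coefficients of $z_1^k,\dots,z_m^k$ in the expansion of $q$ are units on $V$. To achieve this near a given point, let $k$ be the multiplicity of $q$ there, choose coordinate axes not contained in the tangent cone of $q=0$, and shrink $V$.

Fix such a $V$ and a bounded family $(B_v)$ in it. There is a bounded family $(B'_v)$ such that, for $t\in B_v$, the map $\gamma_t$ converges on $\|z\|<e^{-c_v}$ and takes values in $B_v'$. This follows from the implicit function theorem, and for almost all $v$ from Hensel's lemma on an \'etale model of $\pi$.

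We call the restriction of $\gamma_t$ to a coordinate axis a \emph{coordinate disc} at $t$. The setting of \S\ref{subsec:setting} applies on each coordinate disc, with
\[
u=u^+:=bG^+_{\bP,v}+\log|s| .
\]
On a bounded family, $u=b(G^+_{\bP,v}-\lambda_{D,v})$ up to an $M_K$-constant. By the choice of $M$ we also have $b\Lambda\le-\log|q|+c_v$ there. Hence
\begin{equation}\label{eq:bounds}
\Theta\le-2\log|q|+c_v,\qquad\log\|F_n\|\le d^nu+c_v .
\end{equation}

\begin{Lemma}\label{lem:annuli}
There are $A\ge3$ and an $M_K$-constant with the following property. For every coordinate disc at a point of $B_v$ and every $\sigma_0>c_v$, there is $\sigma$ with $[\sigma,3\sigma]\subseteq[\sigma_0,A\sigma_0]$ such that $q\neq0$ and $\Theta\le A\sigma$ on $\Ann_\sigma$.
\end{Lemma}

\begin{proof}
On the disc, $q=\sum q_jz^j$ with $|q_j|\le e^{(j+1)c'_v}$ and $|q_k|\ge e^{-c_v'}$, for some $M_K$-constant $c'_v$. Take for $c_v$ a large multiple of $c_v'+\chi$.

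The function $\tau\mapsto\max_{j\le k}(\log|q_j|-j\tau)$ has at most $k$ corners. So one of the intervals $(8^i\sigma_0,8^{i+1}\sigma_0)$, $0\le i\le k$, contains none. Put $\sigma=2\cdot8^i\sigma_0$. On $\Ann_\sigma$, one term $q_jz^j$ with $j\le k$ exceeds each other term of index at most $k$ by a factor of at least $e^{\sigma/2}$. The terms of index greater than $k$ contribute at most $e^{-\sigma/2}|q_kz^k|$. Hence
\[
\log|q|\ge\log|q_kz^k|-\chi\ge-(3k+1)\sigma\quad\text{on }\Ann_\sigma,
\]
and we conclude by \eqref{eq:bounds}.
\end{proof}

Combining this lemma with \eqref{eq:approx} for $n=0$ gives $u(t)\le\psi(\sigma)\le c_v+A^2\sigma_0$. Letting $\sigma_0$ decrease, we get
\begin{equation}\label{eq:upper}
u\le c_v\quad\text{on any bounded family}.
\end{equation}
The next lemma shows that a lower bound for $u$ passes to nearby points with little loss, however close they are to $E$.

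\begin{Lemma}\label{lem:slow}
For each $0<\ve<1$ there are $T\ge1$ and an $M_K$-constant with the following property. Let $t\in B_v$ lie in $U$, and let $\delta>c_v$. If $u(\gamma_t(z))>-\delta$ for some $z$ with $\|z\|<e^{-T\delta}$ and $\gamma_t(z)\in U$, then $u(t)>-(1+\ve)\delta$.
\end{Lemma}

\begin{proof}
Suppose first that $z$ lies on a coordinate axis, and work on that coordinate disc. Since $u\ge\log|s|$, we may assume $\log|s(t)|\le-(1+\ve)\delta$. Put $\rho=\ve\delta/2$. If the $M_K$-constant is large enough, the Taylor expansion of $s$ gives $\log|s|\le-\delta-\rho$ on the disc of radius $e^{-3\delta}$.

Take $A$ from Lemma~\ref{lem:annuli} and $\theta$ from Lemma~\ref{lem:key}. Choose an integer $J\ge4/(\theta\ve)$, and put $T=3A^J$. By the hypothesis and by \eqref{eq:upper} for $(B'_v)$,
\[
-\delta<\psi\le\delta\quad\text{on }[3\delta,T\delta].
\]
Lemma~\ref{lem:annuli} provides an interval $[\sigma,3\sigma]$ inside each $[3A^j\delta,3A^{j+1}\delta]$, $0\le j<J$. As $\psi$ is monotone, one of these intervals satisfies
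\[
\psi(\sigma)-\psi(3\sigma)\le2\delta/J\le\theta\rho .
\]
Lemma~\ref{lem:key} applies and gives $u(t)\ge-\delta-\rho/2>-(1+\ve)\delta$.

In general, pass from $\gamma_t(z)$ to $t$ by setting the coordinates of $z$ equal to zero one at a time. After a small perturbation of $z$, all the intermediate points lie in $U$. Apply the first case $m$ times to the family $(B_v')$, with $\ve'$ defined by $(1+\ve')^m=1+\ve$. The values of $\delta$ that occur are at most $2\delta$, so it suffices to double $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
It is enough to work on one bounded family $(B_v)$ in one chart $V$. The numbers $A$ and $T$ do not depend on $n$ or $l$. The $M_K$-constants below may depend on both. For $t\in B_v$ lying in $U$, put
\[
\lambda:=\log^+\Bigl(1\big/\max_{|\mu|\le l}\|\partial_\mu F_n(t)\|\Bigr).
\]
This equals $\lambda_{Y^+,v}(t)$ up to an $M_K$-constant.

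We first bound $u(t)$ from above. Let $\sigma_0>\lambda/l+c_v$, and take $\sigma$ from Lemma~\ref{lem:annuli} on a coordinate disc at $t$. On the circle $|z|=e^{-\sigma}$, Taylor's formula gives
\[
\log\|F_n\|\le\max\{-\lambda,-l\sigma\}+c_v=-\lambda+c_v .
\]
By \eqref{eq:approx}, $d^nu(t)\le d^n\psi(\sigma)\le-\lambda+c_v+A^2\sigma_0$. Let $\sigma_0$ decrease. For $l\ge A^2/\ve$ we obtain
\[
d^nu(t)\le-(1-\ve)\lambda+c_v .
\]

We now bound $u(t)$ from below. Take $n$ so large that $d^{-n}lT\le\ve/(1+\ve)$. Let $\delta>c_v+(1+\ve)d^{-n}(\lambda+c_v)$. By Cauchy's inequalities, the supremum of $\log\|F_n\circ\gamma_t\|$ on $\|z\|<e^{-T\delta}$ is at least $-\lambda-lT\delta$. By \eqref{eq:bounds}, the supremum of $u\circ\gamma_t$ on this polydisc is at least
\[
-d^{-n}(\lambda+c_v)-d^{-n}lT\delta>-\frac{\delta}{1+\ve}-\frac{\ve\delta}{1+\ve}=-\delta .
\]
Lemma~\ref{lem:slow} gives $u(t)>-(1+\ve)\delta$. Letting $\delta$ decrease, we obtain
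\[
d^nu(t)\ge-(1+\ve)^2\lambda-c_v .
\]
Replacing $\ve$ by $\ve/3$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:A} (1) and (2)}\label{subsec:proofA1}
By Theorem~\ref{thm:local}, the support $Z^+$ of $Y^+$ consists of the points near which $\lambda_{D,v}-G^+_{\bP,v}$ is unbounded. So $Z^+$ does not depend on $\ve$, $l$ or $n$. It lies in $\Supp D$, because $G^+_{\bP,v}\ge0$. Define $Y^-$ and $Z^-$ in the same way from $\bH^{-1}$, with the same $l$ and $n$, and put
\[
Y:=Y^+\cap Y^-,\qquad Z:=Z^+\cap Z^- .
\]
We have $\lambda_{Y,v}=\min\{\lambda_{Y^+,v},\lambda_{Y^-,v}\}$ up to an $M_K$-constant. Hence
\begin{equation}\label{eq:main}
\frac{1-\ve}{N}\,\lambda_{Y,v}-c_v\le\lambda_{D,v}-G_{\bP,v}\le\frac{1+\ve}{N}\,\lambda_{Y,v}+c_v .
\end{equation}
Summing over the places gives (1).

Let $\Gamma$ be a component of $D$, say with $G_\Gamma(\bP)=G_\Gamma^+(\bP)$. By Lemma~\ref{lem:basic}~(1), some entry of $F_n$ vanishes to order at most $2M$ along $\Gamma$. Near a general point of $\Gamma$ this entry divides $q^2$, so it has multiplicity at most $2k$ there. Taking $l\ge2k$, we see that $\Gamma\not\subseteq Z^+$. Thus $Z$ has codimension at least two.

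In particular, $Z$ is empty when the base is a curve. Let $C$ be as in (2). Applying (1) to the normalization of $C$, we see that $\htil_{H_t}(P_t)$ is, up to $O(1)$, a Weil height of degree $\htil_{\bH|_C}(\bP|_C)$ on it. Now restrict (1) for $X$ to $C$ and compare degrees. The number $D\cdot C-\htil_{\bH|_C}(\bP|_C)$ lies between $(1-\ve)/N$ and $(1+\ve)/N$ times the degree of the pullback of $Y$. This proves (2). \qed

\section{The metrized line bundle on the parameter space}\label{sec:metric}

\subsection{Local structure along the boundary}
Fix $v$ and a chart $V$ as in \S\ref{subsec:discs}. Limits below are taken within $U^\an_v$.

\begin{Proposition}\label{prop:structure}
At each point $\xi\in V_v^\an$, one of the following holds.
\begin{enumerate}
\item[(a)] The point $\xi$ lies over $Z^+$, and $u\to-\infty$ at $\xi$.
\item[(b)] We have $s(\xi)\ne0$, and $G^+_{\bP,v}\to0$ at $\xi$.
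\item[(c)] The function $u$ extends to a pluriharmonic function near $\xi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:local}, either (a) holds or $u$ is bounded near $\xi$. Assume the latter. For $t$ near $\xi$ and small $r>0$, let $u_r(t)$ be the value $\psi(-\log r)$ for the first coordinate disc at $t$. Then $u\le u_r$.

The function $u_r$ is continuous at $\xi$. For archimedean $v$, this holds because the circle of radius $r$ in the disc at $\xi$ is a compact subset of $U_v^\an$. For nonarchimedean $v$, write $\partial_j\phi$ for the coefficient of $z_1^j$ in the Taylor expansion of $\phi$. The seminorm
\[
|\phi(t_r)|:=\max_j|\partial_j\phi(t)|\,r^j
\]
is a point $t_r\in U_v^\an$ depending continuously on $(t,r)$, and $u_r(t)=u(t_r)$ by \eqref{eq:approx}.

Regard $\xi$ as an $\Omega_v$-point, and apply Theorem~\ref{thm:C} to the first coordinate disc at $\xi$. In case (2), the boundedness of $u$ forces $s(\xi)\ne0$, and $u_r(\xi)\to\log|s(\xi)|$ as $r\to0$. Since $\log|s|\le u\le u_r$, we get (b). In case (1), the boundedness of $u$ shows that $u$ is harmonic, or constant, near the center of the disc. Also $G^+_{\bP,v}>0$ on the circle of radius $r$, for small $r$. We deduce (c).

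\textbf{Case 1.} Suppose $v$ is archimedean. Use the coordinates $(z_1,z')$ given by $\gamma_\xi$. By Lemma~\ref{lem:basic}~(2) with $n$ large, $u$ is pluriharmonic on the product of a thin annulus around $|z_1|=r$ and a small polydisc in $z'$. Its flux through $|z_1|=r$ vanishes for $z'=0$. So $u=\operatorname{Re}f$ on this product, with $f$ holomorphic.

For each $z'$, the subharmonic function $u(\cdot,z')$ then has zero flux, so it is harmonic on $|z_1|\le r$. Hence $f(\cdot,z')$ extends to that disc. By Cauchy's formula the extension is holomorphic in all variables.

\textbf{Case 2.} Suppose $v$ is nonarchimedean. We have $G^+_{\bP,v}(\xi_r)>0$. By Lemma~\ref{lem:basic}~(2), there are $n$ and $\phi,\phi'\in\OO(V)$ such that $e_nu=\log|\phi/\phi'|$ near $\xi_r$. Move $r$ slightly, so that each of the maxima defining $|\phi(\xi_r)|$ and $|\phi'(\xi_r)|$ is attained at only one index. The two indices are equal, say to $j$, because $u_r(\xi)$ is constant in $r$.

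The same terms dominate for $(t,r')$ near $(\xi,r)$. So
\[
e_nu_{r'}(t)=\log|\partial_j\phi(t)/\partial_j\phi'(t)|
\]
for such $(t,r')$. The left side is convex and nondecreasing in $\log r'$. Being constant near $r$, it is constant for all $r'\le r$. Letting $r'\to0$ gives $e_nu=\log|\partial_j\phi/\partial_j\phi'|$ near $\xi$. This quotient is invertible near $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} (3) and (4)}\label{subsec:proofA2}
Let $u^-:=bG^-_{\bP,v}+\log|s|$, and let $\ve\in\log|\KK_v^\times|$ be positive. The function $\max\{G_{\bP,v},\ve\}$ differs from $G_{\bP,v}$ by at most $\ve$. It defines a metric on $\OO_X(bD)$ over $U_v^\an$, with local potential
\begin{equation}\label{eq:max}
\max\{u^+,\ u^-,\ b\ve+\log|s|\}.
\end{equation}
Let $\xi\in(X\setminus Z)^\an_v$, and apply Proposition~\ref{prop:structure} to $u^+$ and $u^-$. If $s(\xi)\ne0$, the third entry of \eqref{eq:max} is pluriharmonic, type (a) does not occur, and entries of type (b) can be omitted near $\xi$. If $s(\xi)=0$, type (b) does not occur and at least one of $u^\pm$ has type (c). The third entry and any entry of type (a) can then be omitted.

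So \eqref{eq:max} is locally a maximum of finitely many pluriharmonic functions on $(X\setminus Z)^\an_v$. In particular it extends continuously. Letting $\ve\to0$ proves (3).

We prove that (i) implies (ii). Suppose $Z=\emptyset$. For nonarchimedean $v$, the metric \eqref{eq:max} comes from a nef model by \S\ref{subsec:adelic}. For archimedean $v$, replace the maximum by a regularized maximum \cite[I.5.18]{Dem} with parameter less than $\ve/4$. This gives a smooth metric of semipositive curvature. Thus each $G_{\bP,v}$ defines a semipositive metric. By \eqref{eq:main} with $Y=\emptyset$, we have $G_{\bP,v}=\lambda_{D,v}$ for almost all $v$, so the metrics are adelic. Computing the height with the canonical section of $\OO_X(D)$ gives $\htil_{H_t}(P_t)$.

Clearly (ii) implies (iii). Finally, assume that (iii) holds on an open set $U'\subseteq U$ and that $Z\ne\emptyset$, so that $m\ge2$. For an integral curve $C$ meeting $U'$, we have $L\cdot C=\htil_{\bH|_C}(\bP|_C)$ by \S\ref{subsec:proofA1}. By (2), $(D-L)\cdot C\ge0$, with equality exactly when $C$ misses $Z$.

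Embed $X$ in a projective space. Let $C_0$ be its intersection with $m-1$ general hyperplanes. Let $C_1$ be its intersection with $m-1$ general hyperplanes through a fixed point of $Z(\Kbar)$. All components of both curves meet $U'$, and $C_0$ misses $Z$. So $(D-L)\cdot C_0=0<(D-L)\cdot C_1$. This is impossible, because the two curves are numerically equivalent.

For $\widehat h^\pm$, use the divisor $\sum_\Gamma G^\pm_\Gamma(\bP)\Gamma$ and keep only one sign throughout. This completes the proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. \qed

\section{Sharpness: three examples}\label{sec:examples}

We prove the three parts of Proposition~\ref{prop:D} in turn.

\subsection{A two-parameter family}
Let $\bH=(x^2+t_1x-y,x)$ and $\bP=(t_2,t_2)$. The involution $(x,y)\mapsto(y,x)$ fixes $\bP$ and conjugates $\bH$ to $\bH^{-1}$. So $G^+=G^-$ at $\bP$.

For $k\ge1$, restrict to the curve $C_k$ given by $(t_1,t_2)=(t,t^{-k})$. Then
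\[
x_{-1}=x_0=t^{-k},\qquad x_{j+1}=x_j^2+tx_j-x_{j-1}.
\]
At $t=0$, the function $x_j$ has a pole of order $2^jk$. At $t=\infty$, we have $x_j\sim t^{j-k}$ for $0\le j\le k+1$. Then $x_{k+2}\sim2t^2$, and the pole order doubles at each later step. Hence
\[
\htil_{\bH|_{C_k}}(\bP|_{C_k})=k+2^{-k-1}.
\]
Suppose $\htil_{H_t}(P_t)=h_L(t)+O(1)$ on a dense open subset of a projective model. By Corollary~\ref{cor:B}, $L$ has degree $k+2^{-k-1}$ on the closure of $C_k$, for almost all $k$. But the degrees of an $\RR$-Cartier divisor on curves lie in a finitely generated subgroup of $\RR$, a contradiction. The last assertion of (1) follows because $h_Y$ is a Weil height on the blowup along $Y$. \qed

\subsection{A family of automorphisms of $\Aff^3$}
The family in (2) is built to act on a line at infinity by $w\mapsto w+t+2+1/w$. DeMarco--Wang--Ye \cite{DWY} found non-adelic heights for these quadratic maps (see also \cite{MY}), and we transfer their mechanism.

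The inverse $(x',y',z')\mapsto(x,y,z)$ of $H_t$ is given by
\[
y=x'-ty'-z'^2,\qquad x=z'-y,\qquad z=y'-xy .
\]
So $H_t$ and $H_t^{-1}$ have degrees $2$ and $4$, with leading forms $((x+y)^2+txy,xy,0)$ and $(0,0,z^4)$. These forms have no common nontrivial zero, which means that $H_t$ is regular. As in \cite{Ka}, $G^+$ and $G^-$ are now normalized by $2^{-n}$ and $4^{-n}$. They are decreasing limits of continuous functions, as in the proof of Lemma~\ref{lem:basic}. So $G_{\bP,v}$ is upper semicontinuous.

We claim that, for every prime $p$,
\begin{equation}\label{eq:everyp}
0\le G_{\bP,p}(t)\le\log^+|t|_p,\qquad G_{\bP,p}(1/p)<\log p .
\end{equation}
For $|t|_p\le1$ the orbit is integral. Let $|t|_p>1$. We have $\|H_t^{-1}(Q)\|\le|t|^2\max\{1,\|Q\|\}^4$ and $H_t^{-1}(P_t)=(0,0,1)$. Hence $G^-_{\bP,p}(t)\le\frac16\log|t|$. The function $R=\max\{|x|,|ty|,|z|,|t|\}$ satisfies $R\circ H_t\le R^2$, so
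\[
G^+_{\bP,p}(t)\le2^{-n}\log R(H_t^n(P_t))\qquad(n\ge0).
\]
The case $n=0$ gives the first part of \eqref{eq:everyp}.

Write $\bH^n(\bP)=(x_n,y_n,z_n)\in\mathbb Z[t]^3$. By induction, $x_n$ and $ty_n$ have degree $2^n$, and $\deg z_n<2^n$. The leading coefficients $a_n,b_n$ of $x_n,y_n$ satisfy
\[
a_0=b_0=1,\qquad a_{n+1}=a_n^2+a_nb_n,\qquad b_{n+1}=a_nb_n .
\]
Thus $a_n=(n+1)b_n$ and $b_{n+1}=(n+1)b_n^2$, so $p$ divides $a_p$ and $b_p$. For $t=1/p$ this gives $R(H_t^p(P_t))\le p^{2^p-1}$, which proves \eqref{eq:everyp}.

For positive integers $t$ we have $x_n\ge t^{2^n}$. The two inequalities for $H_t^{\pm1}$ above also hold at the real place, up to absolute constant factors. Hence $\htil_{H_t}(P_t)=\log t+O(1)$ for these $t$.

Suppose now that $\htil_{H_t}(P_t)$ is an adelic height. Its degree must be $1$. So for $t\in\QQ$ it equals $\sum_vg_v(t)$, where each $g_v$ is continuous on $\QQ_v$, and $g_p=\log^+|\cdot|_p$ outside a finite set $S\ni\infty$. Put $\phi_v=G_{\bP,v}-g_v$. Then $\sum_v\phi_v=0$ on $\QQ$. For $p\notin S$ we have $\phi_p\le0$ and $\phi_p(0)=0$. In particular $\sum_{v\in S}\phi_v(0)=0$.

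Fix $p\notin S$. By weak approximation, choose $t_j\in\QQ$ tending to $0$ at the places of $S$ and to $1/p$ at $p$. Then
\[
0\le\limsup_{j\to\infty}\Bigl(\phi_p(t_j)+\sum_{v\in S}\phi_v(t_j)\Bigr)\le\phi_p(1/p)<0,
\]
a contradiction. \qed

\subsection{Failure of H\"older continuity}
Let $\bH=(zx^3+x^2+y,x)$ and $\bP=(2,0)$. Take $z>0$ small, and put $\tau=\log z^{-1}$. The sequence $x_n$ is increasing, and $x_n\ge2^{2^n}$. As long as $zx_n\le1$, we have $3x_{n+1}\le(3x_n)^2$. So $x_n\le6^{2^n}$ whenever $2^n\log6\le\tau$.

Lemma~\ref{lem:basic}~(1) gives $|3^ng(z)-\log x_n|\le C\tau$, with $C>0$ independent of $n$ and $z$. The largest $n$ with $2^n\log6\le\tau$ gives $g(z)\le(C+1)\tau3^{-n}$. The smallest $n$ with $2^n\log2\ge2C\tau$ gives $g(z)\ge C\tau3^{-n}$. In both cases $3^n\asymp\tau^{\log_23}$, which proves (3). \qed

\end{document}
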